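\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\REV}{\mathit{REV}}
\allowdisplaybreaks

\begin{document}
\title{\bfseries Enhanced Sequential Posted Price Mechanisms:\\ The Approximation Factor is $d+1+\Theta(1/d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An enhanced sequential posted price mechanism visits buyers one at a time. It either offers the current buyer a price, or asks for his valuation and gives up on selling to him. Adamczyk, Borodin, Ferraioli, de Keijzer and Leonardi proved that if each valuation depends on $d$ others, such mechanisms approximate the optimal revenue within a factor of $46d$, and within $4d$ when supply is unlimited. We determine the best possible factor up to an additive $O(1/d)$. With unlimited supply it is exactly $d+1$. With $k$ units it is strictly larger than $d+1$, for every $k$, and at most $d+1+\min\{1,240/(d+1)\}$. For a single unit it is at least $d+1+1/(80(d+1))$, so the order of the last term is correct. We also observe that blind offer mechanisms lose no revenue at all if their random prices may be coupled.
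\end{abstract}

\section{Introduction}
Posting prices is one of the simplest ways to sell. When valuations are independent, a sequence of take-it-or-leave-it offers earns a constant fraction of the optimal revenue \cite{chms,yan}. Correlation destroys this guarantee, because an optimal auction can use the bids of some buyers to set the price of another.

Adamczyk et al.~\cite{abfkl} proposed a remedy. Their \emph{enhanced sequential posted price mechanisms} may query a buyer instead of making him an offer. A queried buyer cannot be served, so information is paid for in lost customers. They measured correlation by a parameter $d$: the conditional distribution of each valuation, given all the others, is determined by $d$ of them. This paper asks how much revenue must be lost as a function of $d$.

Let $\alpha(d,k)$ be the worst-case ratio between the optimal revenue and the revenue of the best enhanced mechanism when there are $k$ units. Let $\alpha(d,\infty)$ be the same ratio for unlimited supply. Formal definitions are in Section~\ref{sec:prelim}.

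\paragraph{Related work}
The main theorem of \cite{abfkl} (Theorem~5; we use the arXiv numbering) states that $\alpha(d,k)\le 16d/(2-\sqrt e)\approx45.5d$ and $\alpha(d,\infty)\le4d$ for $d\ge1$. We know of no later improvement. The proof passes through \emph{blind offer mechanisms}, which are shown to earn a $(2-\sqrt e)/4$ fraction of the optimum. Theorem~3 of that paper gives a lower bound of order $d$, and its construction yields $d+1$ in the limit. Its Appendix~E sketches the factor $(d+1)e/(e-1)$ for the narrower class of Markov random fields of degree $d$.

For independent valuations, Yan \cite{yan} proved that posted prices earn a $1-k^ke^{-k}/k!$ fraction of the optimum. For $k=1$ the fraction $0.745$ follows from the recent prophet inequality of Peng and Tang \cite{pt}, through the reduction in \cite{chms,cfpv}. Auctions for correlated buyers that collect all bids are studied in \cite{ronen,dfk}. Simple mechanisms for Markov random fields, without queries, are studied in \cite{co,lps}. Tight bounds in terms of a dependency structure are also known for welfare with interdependent values \cite{efmm,feldman}, which is a different model.

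\paragraph{Contributions and outline}
Our main result is the following.

\begin{theorem}\label{thm:main}
For all integers $d,k\ge1$,
\[
\alpha(d,\infty)=d+1,\qquad
d+1<\alpha(d,k)\le d+1+\min\Big\{1,\frac{240}{d+1}\Big\},\qquad
\alpha(d,1)\ge d+1+\frac1{80(d+1)}.
\]
\end{theorem}

Thus $\sup_k\alpha(d,k)=d+1+\Theta(1/d)$, and the natural guess that $d+1$ is always the answer fails for every finite supply. We do not determine $\alpha(d,k)$ exactly. The proof has four ingredients.
\begin{itemize}
\item A set of buyers that is \emph{acyclic} in the dependency digraph becomes independent once everybody else is queried. It may contain buyers who depend on each other in one direction (Section~\ref{sec:prelim}).
\item The lower bounds combine the modular code of \cite{abfkl}, which forces the mechanism to query, with an instance on which posted prices are slightly suboptimal (Section~\ref{sec:lower}).
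\item An exchange argument over acyclic sets, modelled on local search for weighted independent sets, gives $d+2$ for any supply and $d+1$ for unlimited supply (Section~\ref{sec:local}).
\item In a random acyclic set, the revenue lost to competition for the supply is $O(1/d^2)$ times a second-price benchmark. A separate enhanced mechanism earns a quarter of that benchmark (Section~\ref{sec:sharp}).
\end{itemize}
Section~\ref{sec:blind} contains the observation on blind offers.

\section{Preliminaries and notation}\label{sec:prelim}
An \emph{instance} $(n,\pi,k)$ has $n$ unit-demand buyers, $k$ identical units, and a valuation vector $v$ drawn from a known, finitely supported distribution $\pi$ on $\mathbb R_{\ge0}^n$. Supply is \emph{unlimited} if $k=n$. We write $\pi_{i,v_S}$ for the distribution of $v_i$ given the coordinates in $S$. We write $v_{(\rho)}$ and $v^{-i}_{(\rho)}$ for the $\rho$-th largest coordinates of $v$ and $v_{-i}$, padding with zeros. Then $v_{(\rho+1)}\le v^{-i}_{(\rho)}\le v_{(\rho)}$. A quantity \emph{ignores} $v_i$ if it is equal on any two vectors of $\supp(\pi)$ that differ only in coordinate $i$.

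A direct mechanism assigns to reports $v$ allocation probabilities $x_i(v)$, with $\sum_ix_i(v)\le k$, and expected payments $p_i(v)$. It is \emph{ex-post IC and IR} if at every $v\in\supp(\pi)$ truthful reporting maximizes each buyer's utility $v_ix_i-p_i$, given that the others are truthful, and that utility is nonnegative. It is \emph{dominant strategy IC} if truthful reporting is optimal whatever the others report. Let $\OPT$ be the largest expected revenue of an ex-post IC and IR mechanism. Throughout, $(x,p)$ is a mechanism attaining it.

\begin{definition}[\cite{abfkl}]
An \emph{enhanced mechanism} approaches each buyer at most once, in an order that may be adaptive and random, until $k$ units are sold. It either \emph{queries} the buyer, who reveals his valuation and is not served, or \emph{offers} him a price, which he accepts iff it is at most his valuation. The supremum of the expected revenues of these mechanisms is $\REV$.
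\end{definition}

\begin{definition}[\cite{abfkl}]
The distribution $\pi$ is \emph{$d$-dimensionally dependent} if each buyer $i$ has a set $S_i$ of $d$ other buyers with $\pi_{i,v_{-i}}=\pi_{i,v_{S_i}}$ for all $v\in\supp(\pi)$.
\end{definition}

Formally, $\alpha(d,k)$ is the supremum of $\OPT/\REV$ over $d$-dimensionally dependent instances with supply $k$, and $\alpha(d,\infty)$ is the supremum over those with $k=n$. We put $D=d+1$.

We use Myerson's ironed virtual values \cite{myerson}, in their discrete form \cite{elkind}.

\begin{lemma}\label{lem:virtual}
Let a single buyer have a finitely supported valuation $a\ge0$. There is a nondecreasing function $\varphi$ on the support, with $\varphi(a)\le a$, such that:
\begin{enumerate}
\item[(i)] for every real $z$, the price $\min\{a:\varphi(a)>z\}$ earns $\E[\varphi\one[\varphi>z]]$, where $\min\emptyset=\infty$;
\item[(ii)] an IC and IR mechanism with allocation rule $\xi$ earns no more than a random price $\theta$ with $\Pr[\theta\le a]=\xi(a)$, and this price earns at most $\E[\xi\varphi]$.
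\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the upper concave envelope of the origin and the points $(\Pr[a\ge b],\,b\Pr[a\ge b])$, for $b$ in the support. Let $\varphi(b)$ be its slope between $\Pr[a>b]$ and $\Pr[a\ge b]$. The linear piece containing this interval ends at the point of some $b'\le b$. By concavity its slope is at most $b'$. The number $\Pr[\varphi>z]$ is an endpoint of a piece, which gives (i).

Incentive compatibility makes $\xi$ nondecreasing. For consecutive values $b'<b$ it bounds the increase in payment by $b(\xi(b)-\xi(b'))$, and IR bounds the payment of the lowest value. Summing gives the first part of (ii). The second holds because each price $b$ earns at most $R(\Pr[a\ge b])=\E[\varphi\one[a\ge b]]$.
\end{proof}

The \emph{dependency digraph} has an arc from $i$ to each $j\in S_i$. A set of buyers is \emph{acyclic} if it induces no directed cycle.

\begin{lemma}\label{lem:acyclic}
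Let $B$ be acyclic, with complement $A$. Given $v_A$, the valuations in $B$ are independent, and $\pi_{j,v_{-j}}=\pi_{j,v_A}$ for all $j\in B$ and $v\in\supp(\pi)$.
\end{lemma}
\begin{proof}
We use induction on $|B|$. Some $i\in B$ has $S_i\subseteq A$, so $\pi_{i,v_{-i}}$ is a function of $v_A$. Hence, given $v_A$, the valuation $v_i$ has this distribution and is independent of $v_{B\setminus\{i\}}$. In particular, $v_{B\setminus\{i\}}$ has the same distribution given $v_A$ as given $(v_A,v_i)$. By induction, the latter is the product of the distributions $\pi_{j,v_{-j}}$, $j\in B\setminus\{i\}$.
\end{proof}

\section{Enhanced sequential posted price mechanisms}
Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:lower}, \ref{thm:local} and~\ref{thm:sharp} below.

\subsection{Limitations of enhanced mechanisms}\label{sec:lower}
\begin{theorem}\label{thm:lower}
For $d,k\ge1$ we have $\alpha(d,k)>D$, $\alpha(d,1)\ge D+1/(80D)$ and $\alpha(d,\infty)\ge D$. This remains true if the benchmark is restricted to dominant strategy IC mechanisms.
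\end{theorem}

Take $n=(k+1)D$ buyers, in $k+1$ groups of size $D$. The other members of a buyer's group are his \emph{mates}. Put
\[
\gamma=\frac{D}{2\binom n{k+1}}\le\frac12,\qquad t=1+\frac1\gamma,\qquad G=2n.
\]
Let $Z,m,Q$ be large integers and $h_m=\sum_{a\le m}1/a$. Terms $o(1)$ vanish when first $Q\to\infty$ and then $m,Z\to\infty$.

Each buyer $i$ independently draws a uniform \emph{code} $c_i\in[Q]$. He also independently draws a number $y_i$, which is $Z$ with probability $1/Z$, is $t$ with probability $\gamma-1/Z$, and is $0$ otherwise. Let $z_i\in[Q]$ be the sum of his mates' codes modulo $Q$. Call $i$ \emph{special} if $z_i\le m$. His \emph{base value} and his valuation are
\[
w_i=\begin{cases}GQ/(h_mz_i)&\text{if $i$ is special,}\\ y_i&\text{otherwise,}\end{cases}
\qquad\qquad v_i=w_i+c_i/Q^2 .
\]
For large $Q$, special base values exceed $Z$, and $v_i$ determines both $w_i$ and $c_i$. The groups are independent, so $\pi$ is $d$-dimensionally dependent. The $z_i$ are uniform and pairwise independent, and $\E[w_i\one[i\text{ special}]]=G$.

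\begin{lemma}\label{lem:optlow}
A dominant strategy IC and IR mechanism earns at least $n(G+1+\gamma)-\binom n{k+1}\gamma^{k+1}-o(1)$. With unlimited supply the binomial term can be omitted.
\end{lemma}
\begin{proof}
Rank the buyers by reported base value, breaking ties in favor of lower indices. Compute $z_i$ from the reports of $i$'s mates. Give $i$ the reserve $GQ/(h_mz_i)$ if $z_i\le m$, and the reserve $t$ otherwise. Serve $i$ if he is among the top $k$ and his base value meets his reserve. Charge him the least base value with which he would be served. Each buyer faces a price determined by the others' reports, so the mechanism is dominant strategy IC and IR.

A buyer who is the only special one pays his base value. By pairwise independence, this contributes $nG-o(1)$. Now suppose nobody is special and no buyer other than $i$ has $y$-value $Z$. Then $i$ faces the price $t$ if fewer than $k$ buyers of lower index have $y$-value $t$, and the price $Z$ otherwise. These prices earn $1+\gamma$ and $1$, respectively. The total is $n+\E[\min\{k,Y\}]-o(1)$, where $Y$ is binomial with parameters $n,\gamma$. Finally, $\min\{k,Y\}\ge Y-\binom Y{k+1}$. With unlimited supply the price is always $t$.
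\end{proof}

\begin{lemma}\label{lem:revup}
$\REV\le(k+1)(G+1+\gamma)-\gamma^k+o(1)$. With unlimited supply the same holds without the term $-\gamma^k$.
\end{lemma}
\begin{proof}
By averaging, it suffices to consider a deterministic mechanism. Extend it arbitrarily to answers outside the support. Its \emph{reference run} is its run on the independent valuations $y_i+c_i/Q^2$. Let $R^\circ$ be the revenue of that run. Let $E_i$ be the event that, in that run, all mates of $i$ are queried before $i$ is approached (if he ever is). We first show that the true expected revenue is at most
\begin{equation}\label{eq:ref}
\E[R^\circ]+G\sum_i\Pr[E_i]+o(1).
\end{equation}

If nobody is special, the two runs coincide. Payments made by a buyer while some other buyer is special total at most $n^2(G+Z+1)m/Q=o(1)$ in expectation. It remains to bound the payment of $i$ when he is the only special buyer. In that case he is offered the same price as in the reference run.

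The event $E_i$ is decided before the last mate reveals his code, and that code is uniform given the history. So $E_i$ is independent of $z_i$, and the payments on $E_i$ contribute at most $G\Pr[E_i]+o(1)$.

Otherwise some mate $j$ has not been queried when $i$ gets his offer. Fix all $y$-values and all codes except $c_j$. Such an offer depends on $c_j$ only through whether $j$ accepted an offer, so it takes at most two values. Meanwhile $z_i$ is uniform, so any fixed price earns at most $G/h_m+1/Q$ from the special values of $i$. Summing over $i$ and $j$ gives $o(1)$ and proves \eqref{eq:ref}.

We now bound \eqref{eq:ref}, suppressing errors of order $1/Q$. In the reference run an offer either earns at most $1$, or has price at most $t$ and is accepted with some probability $q\le\gamma$. In particular it earns at most $1+\gamma\le2$.

Call an offer \emph{premature} if some mate of the buyer has not yet been queried. Let $\Pi$ be the probability that a premature offer occurs. At most one event $E_i$ holds in each group, and none holds in a group with a premature offer. Hence $\sum_i\Pr[E_i]\le k+1-\Pi$. The expected revenue from the first premature offer onwards is at most $2n\Pi=G\Pi$. These two terms in $\Pi$ cancel in \eqref{eq:ref}.

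Before the first premature offer there is at most one offer per group. This proves the claim for unlimited supply. For limited supply, we show that $j$ units and at most $j+1$ offers earn at most $(j+1)(1+\gamma)-\gamma^j$. This is clear for $j=0$. For $j\ge1$, a first offer of the first kind leads to at most $1+j(1+\gamma)$, which suffices. One of the second kind leads, by induction, to at most
\[
qt+j(1+\gamma)-q\gamma^{j-1}.
\]
This increases with $q$ and equals the claimed bound at $q=\gamma$. Take $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In the limit, the bound of Lemma~\ref{lem:optlow} exceeds $D$ times that of Lemma~\ref{lem:revup} by $D\gamma^k-\binom n{k+1}\gamma^{k+1}=D\gamma^k/2>0$. For $k=1$ we have $\gamma=1/(4D-2)$, so this excess is more than $1/8$, while the bound on $\REV$ is $8D+2+\gamma\le10D$. With unlimited supply the ratio of the two bounds is $D$.
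\end{proof}

\subsection{A revenue guarantee by local search}\label{sec:local}
\begin{theorem}\label{thm:local}
For every $d$-dimensionally dependent instance, there is a deterministic enhanced mechanism with expected revenue at least $\OPT/(d+2)$. If $k=n$, there is one with expected revenue at least $\OPT/(d+1)$. The mechanism queries a fixed set of buyers and then visits the others in a fixed order.
\end{theorem}

A \emph{list} is an ordering of an acyclic set. Fix $v\in\supp(\pi)$ and a list $L$, and imagine that the buyers $j\in L$ have independent valuations with distributions $\pi_{j,v_{-j}}$. Let $V_\ell(L)$ be the optimal expected revenue from offering them prices in the order $L$, with $\ell$ units. This is a function of $v$. If $iL$ denotes $L$ with $i$ put in front, then for $\ell\ge1$
\begin{equation}\label{eq:dp}
V_\ell(iL)=V_\ell(L)+\max_{\theta}\big(\theta-V_\ell(L)+V_{\ell-1}(L)\big)\Pr[v_i\ge\theta\mid v_{-i}],
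\end{equation}
where $\theta=\infty$ contributes $0$. By Lemma~\ref{lem:acyclic}, querying everybody outside $L$ and then following the optimal policy earns $f(L):=\E[V_k(L)]$.

\begin{lemma}\label{lem:simulate}
Fix $v$ and $L$. Let $a_j$ be the expected payment of $j$ under the policy attaining $V_k(L)$. For every set $J$ of buyers in $L$,
\[
V_k(L)-\sum_{j\in J}a_j\le V_k(L\setminus J)\le V_k(L),\qquad\text{and}\qquad V_k(L)-V_{k-1}(L)\le V_k(L)/k .
\]
\end{lemma}
\begin{proof}
Replacing a buyer by an independent simulated copy does not change the distribution of the run. Simulating the buyers in $J$ gives the first inequality, and skipping them gives the second. For the third, choose $\ell\le k$ such that the $\ell$-th sale brings expected revenue at most $V_k(L)/k$. Simulate every buyer who is approached while exactly $\ell-1$ sales, real or simulated, have been made. This uses at most $k-1$ units and loses only the $\ell$-th sale.
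\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $L$ be a list. For each buyer $i$ put
\[
J_i=\{j\in L: j=i\text{ or }i\in S_j\},\qquad L_i=L\setminus J_i .
\]
No arc goes from $L_i$ to $i$, so $iL_i$ is a list. For the same reason $\Delta_i=V_k(L_i)-V_{k-1}(L_i)$ ignores $v_i$. Use in \eqref{eq:dp} the random price that Lemma~\ref{lem:virtual}(ii) associates with $x_i(\cdot,v_{-i})$. This gives
\[
f(iL_i)\ge f(L_i)+\E[p_i-x_i\Delta_i]
\ge f(L)-\E\Big[\sum_{j\in J_i}a_j\Big]+\E\big[p_i-x_iV_k(L)/k\big],
\]
where the second step is Lemma~\ref{lem:simulate}. Each $j\in L$ belongs to exactly $d+1$ of the sets $J_i$. Also $\sum_ja_j=V_k(L)$ and $\sum_ix_i\le k$. Summing over $i$,
\begin{equation}\label{eq:exchange}
\sum_i\big(f(iL_i)-f(L)\big)\ge\OPT-(d+2)f(L).
\end{equation}
The left side is nonpositive when $L$ maximizes $f$, which proves the first claim. If $k=n$, then $L_i$ has at most $k-1$ buyers and $\Delta_i=0$. So $d+2$ can be replaced by $d+1$.
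\end{proof}

\begin{remark}
Start from the empty list and repeatedly move to the best list $iL_i$. By \eqref{eq:exchange}, $O(n\log(1/\eta))$ moves reach a $1-\eta$ fraction of the guarantee. Each move takes polynomial time when $\pi$ and the sets $S_i$ are given explicitly.
\end{remark}

\subsection{An asymptotically tight revenue guarantee}\label{sec:sharp}
\begin{theorem}\label{thm:sharp}
Every $d$-dimensionally dependent instance satisfies $\OPT\le(D+240/D)\REV$.
\end{theorem}

The mechanisms of this section make offers to a random acyclic set. It is built as in the standard proof of the Caro--Wei bound, and is a directed relative of the set used in \cite[Appendix~E]{abfkl}.

\begin{lemma}\label{lem:random}
Order the buyers uniformly at random, and let $B$ consist of those $i$ who come after all of $S_i$. Then $B$ is acyclic, $\Pr[i\in B]=1/D$, and $\Pr[I\subseteq B]\le r!/D^r$ for every set $I$ of $r$ buyers.
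\end{lemma}
\begin{proof}
Arcs within $B$ point backwards, and $i$ is last in $\{i\}\cup S_i$ with probability $1/D$. Suppose that $I\subseteq B$ and that its members appear in the order $i_1,\dots,i_r$. Then each $i_a$ is last in $X_a=\bigcup_{b\le a}(\{i_b\}\cup S_{i_b})$. This requires $i_a\notin X_{a-1}$. In that case it has probability $1/|X_a|\le1/D$, whatever the order within $X_{a-1}$. Multiply over $a$ and sum over the $r!$ orders.
\end{proof}

This already gives a reduction to independent valuations, which is useful for small $d$ or large $k$.

\begin{proposition}\label{prop:reduce}
$\alpha(d,k)\le D\,\alpha(0,k)$. In particular, by \cite{yan}, $\alpha(d,k)\le D/(1-k^ke^{-k}/k!)$, which tends to $d+1$ as $k\to\infty$. By \cite{pt}, $\alpha(d,1)\le D/0.745$.
\end{proposition}
\begin{proof}
Draw $B$ and query its complement. Given the answers, the buyers in $B$ are independent, and $(x,p)$ restricts to an IC and IR mechanism for them. Its revenue averages to $\OPT/D$.
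\end{proof}

For $D\le240$, Theorem~\ref{thm:sharp} follows from Theorem~\ref{thm:local}, so we now assume $D>240$. As in the analysis of the lookahead auction \cite{ronen}, we charge losses to a benchmark that excludes the highest valuation:
\[
W=\frac1k\,\E\Big[\sum_{\rho=2}^{k+1}(\rho-1)v_{(\rho)}\Big].
\]
Note that $k\E[v_{(k+1)}]\le2W$, and that $W=\E[v_{(2)}]$ if $k=1$. The next lemma uses random sampling in the manner of \cite{ghksw}.

\begin{lemma}\label{lem:W}
$W\le4\REV$.
\end{lemma}
\begin{proof}
Query each buyer independently with probability $1/2$, and pick $\ell\in[k]$ uniformly. Offer the $\ell$-th largest answer, if it exists, to all remaining buyers. Break ties in rank by index.

Let $2\le\rho\le k+1$, and let $Y\le k$ count the unqueried buyers ranked above the buyer of rank $\rho$. If that buyer is queried and $Y\ge1$, then he is among the top $k$ queried buyers. So with probability $1/k$ he sets the price, and at least $Y$ units are sold. This contributes at least $\frac1{2k}\E[Y]v_{(\rho)}=\frac{\rho-1}{4k}v_{(\rho)}$.
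\end{proof}

Let $\varphi_i$ be the function of Lemma~\ref{lem:virtual} for $\pi_{i,v_{-i}}$. To remove ties, fix $\varepsilon>0$, take independent uniform $U_i\in[0,1]$, and put $\psi_i=\varphi_i(v_i)-\varepsilon U_i$. Let $H(i)$ be the set of $j\ne i$ for which $\{i,j\}$ is acyclic; this relation is symmetric. Define
\[
m_i(s)=\Pr[\psi_i>s\mid v_{-i}],\qquad M_i(s)=\sum_{j\in H(i)}m_j(s),\qquad N(s)=|\{i:\psi_i>s\}| .
\]
The functions $m_i$ are continuous, nonincreasing and eventually zero. By Lemma~\ref{lem:acyclic}, if $j\in H(i)$ then $m_j$ and $\psi_j$ ignore $v_i$. Hence $M_i$ ignores $v_i$. By Lemma~\ref{lem:virtual}(ii),
\begin{equation}\label{eq:optub}
\OPT\le\E\Big[\sum_ix_i\psi_i\Big]+k\varepsilon\le\int_0^\infty\E[\min\{k,N(s)\}]\,ds+k\varepsilon .
\end{equation}

The next lemma converts any choice of thresholds into a mechanism. The thresholds may depend on the entire valuation vector. Put $r=\min\{k+1,3\}$ and $\sigma=v_{(k+3)}$.

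\begin{lemma}\label{lem:round}
Let $\lambda_1,\dots,\lambda_n\ge0$ be functions of $v$, and let $q_i=m_i(\lambda_i)$. Let $T$ be the sum of $\prod_{i\in I}q_i$ over the acyclic $r$-sets $I$ that contain a buyer with $\lambda_i<\sigma$. Then
\[
D\cdot\REV\ge\E\Bigg[\sum_i\int_0^\infty\min\{q_i,m_i(s)\}\,ds-\frac{r!\,\sigma T}{D^{r-1}\binom k{r-1}}\Bigg]-\frac{20W}D .
\]
\end{lemma}
\begin{proof}
Draw $B$ as in Lemma~\ref{lem:random} and query its complement $A$. Complete the answers to a vector $v$ by sampling $v_B$ from its conditional distribution. Then $v\sim\pi$, independently of $B$. By Lemma~\ref{lem:acyclic}, given $B$ and $v$, the true valuations $v_i'$ of the buyers $i\in B$ are independent with distributions $\pi_{i,v_{-i}}$. Evaluate $\varphi_i,\lambda_i,q_i,\sigma$ at $v$, and set
\[
\theta_i=\min\{a:\varphi_i(a)-\varepsilon U_i>\lambda_i\}\qquad(i\in B).
\]
Offer these prices in decreasing order, as in \cite{chms,yan}. Note that $\theta_i>\lambda_i$, because $\varphi_i(a)\le a$.

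Call $i\in B$ \emph{willing} if $v_i'\ge\theta_i$. Given $B$ and $v$, these events are independent with probabilities $q_i$. By Lemma~\ref{lem:virtual}(i), the conditional expectation of $\theta_i\one[i\text{ willing}]$ is at least
\[
\E[\psi_i\one[\psi_i>\lambda]\mid v_{-i}]\big|_{\lambda=\lambda_i}=\int_0^\infty\min\{q_i,m_i(s)\}\,ds .
\]
Since $\Pr[i\in B]=1/D$, this accounts for the first term.

We must subtract the prices of willing buyers who are not served. Such a buyer, together with any $r-1$ of the $k$ served buyers, forms a willing $r$-set in which his price is the smallest. So the loss is at most $\binom k{r-1}^{-1}\sum_I\min_{i\in I}\theta_i$, summed over the willing $r$-sets $I\subseteq B$. If $\min_I\theta_i\le\sigma$, then $I$ contains a buyer with $\lambda_i<\sigma$. By Lemma~\ref{lem:random}, these sets account for the term in $T$.

Now let $\min_I\theta_i>\sigma$, and consider $u=(v_I',v_{[n]\setminus I})$. Conditioned on $I\subseteq B$, the vector $u$ has distribution $\pi$. All coordinates of $u$ in $I$ exceed $\sigma$, and at most $k+2$ others do. So $I$ lies among the top $k+2+r$ coordinates of $u$, and $\min_I\theta_i\le\min_Iu_i$. The expected loss from these sets is therefore at most
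\[
\frac{r!}{D^r\binom k{r-1}}\,\E\Bigg[\sum_{\rho=r}^{k+2+r}\binom{\rho-1}{r-1}v_{(\rho)}\Bigg].
\]
For $k=1$ this is at most $20W/D^2$. For $k\ge2$ use $\binom{\rho-1}2\le(\rho-1)(k+3)/2$. Since $v_{(\rho)}$ is nonincreasing,
\[
\E\Big[\sum_{\rho\le k+5}(\rho-1)v_{(\rho)}\Big]\le\frac{\binom{k+5}2}{\binom{k+1}2}\,kW\le7kW .
\]
The loss is then at most $42\frac{k+3}{k-1}W/D^3\le210W/D^3\le20W/D^2$.
\end{proof}

It remains to choose the thresholds. We raise a buyer's threshold when the buyers who could share $B$ with him are too likely to be willing. We then compare with \eqref{eq:optub} separately at each level $s$. We repeatedly use the following fact: inside an expectation, $m_i(s)$ may be replaced by $\one[\psi_i>s]$ if its coefficient ignores $v_i$ and does not involve $U_i$.

\begin{lemma}\label{lem:many}
If $k\ge2$, then $D\cdot\REV\ge\OPT-k\varepsilon-60W/D$.
\end{lemma}
\begin{proof}
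Let $K(s,\tau)=\frac{kD}5\sqrt{s/\tau}$ for $0\le s<\tau$, and $K(s,\tau)=\infty$ for $s\ge\tau$. It is nondecreasing in $s$ and nonincreasing in $\tau$. Put $\sigma_i=v^{-i}_{(k+2)}\ge\sigma$ and
\[
\lambda_i=\min\{s\ge0:M_i(s)\le K(s,\sigma_i)\}.
\]
This threshold ignores $v_i$.

Charge each triple in $T$ to a member $i$ of least threshold. Then $\lambda_i<\sigma$, and the other two members $j$ lie in $H(i)$ and have $q_j\le m_j(\lambda_i)$. Thus
\[
\sigma T\le\sigma\sum_{i:\lambda_i<\sigma}q_i\frac{M_i(\lambda_i)^2}2\le\frac{k^2D^2}{50}\sum_iq_i\lambda_i .
\]
As $\binom k2\ge k^2/4$, the term in $T$ in Lemma~\ref{lem:round} is at most $\frac12\sum_iq_i\lambda_i$. Hence
\begin{equation}\label{eq:levels}
D\cdot\REV\ge\int_0^\infty\E[C(s)]\,ds-\frac{20W}D,\qquad
C(s)=\sum_{i:\lambda_i\le s}m_i(s)+\frac12\sum_{i:\lambda_i>s}q_i .
\end{equation}

Fix $s>0$. Suppose that some threshold exceeds $s$, and let $\lambda_j$ be the largest one. Every buyer $i$ contributes at least $m_i(\lambda_j)/2$ to $C(s)$. Moreover $M_j(s')>K(s,\sigma_j)$ for $s\le s'<\lambda_j$. By continuity,
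\begin{equation}\label{eq:blocked}
C(s)\ge M_j(\lambda_j)/2\ge K(s,v_{(k+2)})/2 .
\end{equation}

Let $\beta(\tau)=\min\{1,2k/K(s,\tau)\}$, which is nondecreasing in $\tau$. Put $\beta_0=\beta(v_{(k+2)})$ and $\beta_1=\beta(v_{(k+1)})$. The quantity $\beta(v^{-i}_{(k+1)})$ lies between these two and ignores $v_i$. Therefore
\begin{align*}
\E[C(s)]&\ge\E\Big[\beta_0C(s)+\sum_{i:\lambda_i\le s}\big(1-\beta(v^{-i}_{(k+1)})\big)m_i(s)\Big]\\
&\ge\E\big[\beta_0C(s)+(1-\beta_1)\,|\{i:\lambda_i\le s<\psi_i\}|\big].
\end{align*}
The last integrand is at least $\min\{k,N(s)\}-k\beta_1$. Indeed, if all thresholds are at most $s$, its second term is $(1-\beta_1)N(s)$. If not, and $\beta_1<1$, its first term is at least $k$ by \eqref{eq:blocked}. If $\beta_1=1$, there is nothing to prove.

Finally, $\beta(\tau)$ vanishes for $s\ge\tau$ and is at most $\frac{10}D\sqrt{\tau/s}$ otherwise. So $\int_0^\infty k\E[\beta_1]\,ds\le20k\E[v_{(k+1)}]/D\le40W/D$. Combine this with \eqref{eq:optub} and \eqref{eq:levels}.
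\end{proof}

For a single unit we must control pairs instead of triples. In exchange, any level exceeded by two buyers provides slack.

\begin{lemma}\label{lem:one}
If $k=1$, then $D\cdot\REV\ge\OPT-\varepsilon-28W/D$.
\end{lemma}
\begin{proof}
Put $\kappa=8\sigma/D$, and define
\[
\mu_i=\min\{s\ge\kappa:M_i(s)\le2\},\qquad g_i=m_i(\mu_i),\qquad
\mu=\min\Big\{s\ge\kappa:\sum_i(m_i(s)-g_i)^+\le2\Big\}.
\]
Take $\lambda_i=\min\{\mu_i,\mu\}$. Then $q_i=g_i+e_i$, where $e_i=(m_i(\mu)-g_i)^+$ and $\sum_ie_i\le2$.

Charge each acyclic pair to a member with smaller $\mu_i$. This shows that $g_ig_j$ sums to at most $2\sum_ig_i$ over these pairs. Since $q_iq_j\le g_ig_j+e_iq_j+q_ie_j$, we get $T\le4\sum_iq_i$. So the term in $T$ in Lemma~\ref{lem:round} is at most $\kappa\sum_iq_i$. As all $\lambda_i\ge\kappa$, this cancels the part of the integral below $\kappa$:
\begin{equation}\label{eq:levels1}
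D\cdot\REV\ge\int_0^\infty\E\big[C(s)\one[s>\kappa]\big]\,ds-\frac{20W}D,\qquad C(s)=\sum_i\min\{q_i,m_i(s)\}.
\end{equation}

Fix $s>0$. Call $i$ \emph{light} if $M_i(s)\le2$, and \emph{heavy} otherwise. Let $b=\min\{2,\sum_{i\text{ heavy}}m_i(s)\}$. If $s>\kappa$, then
\begin{equation}\label{eq:lightheavy}
C(s)\ge\sum_{j\text{ light}}m_j(s)+b .
\end{equation}
To see this, note that light buyers have $\lambda_j\le s$, and that all buyers do if $\mu\le s$. If $\mu>s$, then $\sum_ie_i=2$ by continuity. Each $i$ with $e_i>0$ has $\mu_i>\mu>s$, so he is heavy and contributes $q_i\ge e_i$.

Consider the events $\Omega=\{8v_{(2)}<Ds\}$ and $\Omega_j=\{8v^{-j}_{(2)}<Ds\}$. They satisfy $\Omega\subseteq\Omega_j\subseteq\{s>\kappa\}$. Let $\chi_j$ indicate that some $i\in H(j)$ has $\psi_i>s$. Let $\Gamma$ be the event that some heavy $i$ has $\psi_i>s$. For such an $i$ we have $M_i(s)>2$, and $\chi_j=1$ for all $j\in H(i)$. Hence $b+\sum_{j\text{ light}}\chi_jm_j(s)\ge2$ on $\Gamma$. Together with \eqref{eq:lightheavy}, this gives
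\[
C(s)\one[s>\kappa]\ge\one[\Gamma\cap\Omega]+\sum_{j\text{ light}}\one[\Omega_j]\Big(1-\frac{\chi_j}2\Big)m_j(s).
\]

The coefficient of $m_j(s)$, including the condition that $j$ is light, ignores $v_j$ and does not involve $U_j$. So we may replace $m_j(s)$ by $\one[\psi_j>s]$ in expectation. After this replacement, the right side is at least $1$ whenever $\Omega$ holds and $N(s)\ge1$. On $\Gamma$ this is clear. Outside $\Gamma$, all $N(s)$ buyers with $\psi_j>s$ are light. Each contributes at least $1/2$, and if there is only one, he has $\chi_j=0$ and contributes $1$. Thus
\[
\E\big[C(s)\one[s>\kappa]\big]\ge\Pr[N(s)\ge1]-\Pr[8v_{(2)}\ge Ds].
\]
The last term integrates to $8W/D$. Combine this with \eqref{eq:optub} and \eqref{eq:levels1}.
\end{proof}

Let $\varepsilon\to0$ in Lemmas~\ref{lem:many} and~\ref{lem:one}, and apply Lemma~\ref{lem:W}. We obtain $\OPT\le D\cdot\REV+60W/D\le(D+240/D)\REV$, which proves Theorem~\ref{thm:sharp}.

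\section{Blind offer mechanisms}\label{sec:blind}
A blind offer mechanism \cite{abfkl} collects bids $b$ and stops if $b\notin\supp(\pi)$. Otherwise it visits the buyers in an order independent of $b$, until the supply runs out. It offers buyer $i$ a random price whose distribution is determined by $b_{-i}$.

The truthful mechanism of \cite[Remark~1]{abfkl} skips buyers using coins that depend on all of $b$, so that only the overall distribution of each offer is independent of the buyer's own bid. If the prices may likewise be coupled through $b$, then systematic sampling \cite{madow} raises the fraction $(2-\sqrt e)/4$ to $1$. We make no claim about independently drawn prices.

\begin{proposition}
For every instance and every order of the buyers, there is an ex-post IC and IR blind offer mechanism with coupled prices whose expected revenue is $\OPT$. It is dominant strategy IC if $\supp(\pi)$ is a product set.
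\end{proposition}
\begin{proof}
Number the buyers in the given order and put $X_i=\sum_{j\le i}x_j(b)$. Draw $U$ uniformly from $[0,1)$, and let $U_i$ be the fractional part of $U-X_{i-1}$. Give $i$ the price
\[
\theta_i=\min\{a\in\supp(\pi_{i,b_{-i}}):x_i(a,b_{-i})>U_i\}.
\]
Each $U_i$ is uniform, so the distribution of $\theta_i$ depends only on $b_{-i}$. We have $\theta_i\le b_i$ iff $[X_{i-1},X_i)$ meets $U+\mathbb Z$. These intervals are disjoint and lie in $[0,k)$, so this happens for at most $k$ buyers.

Under truthful bids, every buyer with $\theta_i\le v_i$ is therefore served. He obtains expected utility $\E[(v_i-\theta_i)^+]$, and no other bid yields more. If the support is a product set, the same argument applies to all bids of the others. By Lemma~\ref{lem:virtual}(ii), the revenue is at least $\OPT$.
\end{proof}

\section{Open problems}
The exact value of $\alpha(d,k)$ for finite $k$ remains unknown, as does the best constant in the $\Theta(1/d)$ term. Our lower bound on $\alpha(d,k)-d-1$ decays rapidly with $k$, and we do not know the true rate. Our mechanisms choose the order of their offers, and it would be interesting to find the optimal factor when an adversary orders the unqueried buyers. Finally, does the bound $d+2$ extend to matroid constraints?

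\end{document}
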